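\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint,enumitem,hyperref}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\data}{\mathit{data}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Higher integrability for double-phase fluids]{Gradient higher integrability for unsteady double-phase and electrorheological fluids}
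\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the symmetric gradient of a weak solution to the equations of an incompressible fluid with nonstandard growth is higher integrable up to a Lipschitz boundary with the no-slip condition. The growth may vary in space and in time. The result covers double-phase stresses with a H\"older continuous coefficient and electrorheological stresses with a log-H\"older continuous exponent. The proof separates intrinsic cylinders into a viscous and an inertial phase, and uses the decay of their size in terms of the level.
\end{abstract}

\keywords{Double-phase fluids, electrorheological fluids, no-slip condition, gradient estimates}
\subjclass[2020]{35Q35, 76A05, 35B65, 35K55}
\maketitle

\section{Introduction}
We study the integrability of the symmetric gradient $Du$ of the velocity $u=u(z)=u(x,t)$ of an incompressible fluid with nonstandard growth. The model system is
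\[
\begin{gathered}
u_t+\sigma\dv(u\otimes u)-\dv\bigl(|Du|^{p-2}Du+a(z)|Du|^{q-2}Du\bigr)+\na\pi=\dv F,\\
\dv u=0
\end{gathered}
\]
in $\Om_T=\Om\times(0,T)$, with $u=0$ on $\partial\Om\times(0,T)$. Here $\Om\subset\RR^n$, $n\ge2$, is a bounded Lipschitz domain, $0\le a\in C^{\alpha,\alpha/2}(\Om_T)$ with $0<\alpha\le1$, and $\sigma\in\{0,1\}$ switches the convection off or on. Theorem~\ref{main} shows that $|Du|^p+a|Du|^q$ is integrable to a power larger than one, up to the lateral boundary and locally in time, when
\begin{equation}\label{range}
\frac{2n}{n+2}<p<q\le p+\frac{\alpha\mu}{n+2},\qquad
\mu=\min\Bigl\{2,\frac{p(n+2)-2n}{2}\Bigr\}.
\end{equation}
If $\sigma=1$, we also need $p\ge\frac{3n+2}{n+2}$. The range \eqref{range}, endpoint included, is the one obtained for interior estimates for systems without pressure in \cite{KKM} and \cite{KS}. The same theorem covers the electrorheological stress $|Du|^{p(z)-2}Du$ of \cite{Ru} with a log-H\"older continuous exponent.

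Higher integrability by means of intrinsic cylinders goes back to Kinnunen and Lewis \cite{KL}. The method was adapted to variable exponents in \cite{BD}, to double-phase systems in \cite{KKM,KS} and to generalized Orlicz growth in \cite{HO}. Each of these proofs starts from a Caccioppoli inequality. For fluids this starting point is missing: Chang and Kang \cite{CK} showed that the inequality fails at a flat no-slip boundary, already for the linear Stokes system. Rapid oscillations of the pressure, created far away, can feed a boundary layer. It is natural to control them by half a time derivative of $u$. For nonstandard growth this meets a second obstacle, since translations and averages in time do not preserve the energy space.

We take two ideas from Kim and S\"arki\"o \cite{KS}. The first is to run a stopping time argument and then sort the resulting cylinders into two phases. The second is their decay estimate, by which a cylinder of level $\la$ has size at most $c\la^{-\mu/(n+2)}$, so that the growth can be frozen in it. Our phases are different from theirs. We add to the stopping quantity a small multiple of an inertial density, which measures half a time derivative of $u$. In the viscous phase a reverse H\"older inequality holds, because the pressure contributes only through a compact form, see Lemma~\ref{lem:compact}. In the inertial phase there is no local estimate, and we bound the density globally instead. For this we attach to each time frequency the spatial scale at which the decay estimate is critical. Smoothing the test function at that scale allows the growth to be frozen, and the error is exactly affordable, see Lemmas~\ref{lem:h} and~\ref{lem:slice}.

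Half time derivatives enter a Gehring type argument for linear systems in \cite{ABES}. Reverse H\"older inequalities at a fixed time frequency are used for the linear Stokes resolvent in \cite{Sh,To}. Weights in a stopping time argument appear in \cite{AM07}, and simultaneous mollification in space and time is used in \cite{HO}.

For stationary fluids, higher integrability is found in \cite{GM,AM02}. Parabolic systems of electrorheological type without pressure are studied in \cite{AMS}. With pressure and a variable exponent, interior higher integrability is treated in \cite{Si20}, and a higher integrability property underlies the time regularity results of \cite{Si23}. For a constant exponent, \cite{BKP} improves the integrability in time under the no-slip condition. To our knowledge, a space-time estimate up to a no-slip boundary is new for both models above, and for double-phase fluids even the interior estimate is new. We make no claim that \eqref{range} is optimal.

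\section{Notation and main result}
\subsection{Notation}
Diameters in $\RR^{n+1}$ refer to the distance $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$. Integral averages are written $\fint$. The uncentered maximal operators in space and in time are $M_x$ and $M_t$. We put $I(\tau)=(\tau,T-\tau)$ and $s'=s/(s-1)$.

The growth is given by a measurable function $H:\RR^{n+1}\times[0,\infty)\to[0,\infty)$, with conjugate $H^*(z,b)=\sup_{s\ge0}(bs-H(z,s))$. For $\la,r>0$ the intrinsic cylinder centered at $z_0=(x_0,t_0)$ is
\[
Q_r^\la(z_0)=B_r(x_0)\times\Bigl(t_0-\frac{\la^2r^2}{H(z_0,\la)},\,t_0+\frac{\la^2r^2}{H(z_0,\la)}\Bigr),
\]
and $AQ_r^\la(z_0)=Q^\la_{Ar}(z_0)$.

\subsection{Main result}
Let $p\le q$ be bounded and uniformly continuous functions on $\RR^{n+1}$ with
\[
p_-=\inf p>\frac{2n}{n+2}\quad\text{and}\quad\sup\frac qp<\frac{n+2}{n}.
\]
We write
\[
p_0=\min\{2,p_-\},\qquad\mu=\frac{p_0(n+2)-2n}{2}\in(0,2].
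\]
The following conditions are assumed for some $L\ge1$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $L^{-1}\le H(z,1)\le L$, the function $s\mapsto H(z,s)/s^{p(z)}$ is non-decreasing, and $s\mapsto H(z,s)/s^{q(z)}$ is non-increasing.
\item\label{H2} $H(z,s)\le LH(z',s)$ whenever $s\ge1$ and $d(z,z')\le s^{-\mu/(n+2)}$.
\end{enumerate}
Condition \ref{H2} is a variant of condition (A1) in \cite{HO}. After extending $a$ or $p$ to $\RR^{n+1}$, both models are included. For $H=s^p+a(z)s^q$ with \eqref{range} we have $q/p\le1+\frac1{n+2}$, and $|a(z)-a(z')|s^q\le cs^p$ in the situation of \ref{H2}. For $H=s^{p(z)}$ with $|p(z)-p(z')|\le c/\log(2+1/d(z,z'))$, the factor $s^{p(z)-p(z')}$ is bounded in that situation.

We consider
\begin{equation}\label{eq}
u_t+\sigma\dv(u\otimes u)-\dv S+\na\pi=\dv F,\qquad\dv u=0\quad\text{in }\Om_T,
\end{equation}
with the no-slip condition. Here $S$ and $F$ are measurable fields of symmetric matrices, $H^*(z,|F|)\in L^1(\Om_T)$, and for some $\nu>0$
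\begin{equation}\label{structure}
S:Du\ge\nu H(z,|Du|)-L,\qquad|S|\le L\Bigl(1+\frac{H(z,|Du|)}{|Du|}\Bigr)
\end{equation}
almost everywhere. The quotient is zero where $Du=0$. No continuity or monotonicity of the constitutive law is required.

\begin{definition}
A field $u\in L^\infty(0,T;L^2(\Om))\cap L^1(0,T;W^{1,1}_0(\Om))$ with $\dv u=0$ and $H(z,|Du|)\in L^1(\Om_T)$ is a weak solution to \eqref{eq} if
\[
\iint_{\Om_T}(-u\cdot\varphi_t+G:D\varphi)\,dz=0,\qquad G=S+F-\sigma u\otimes u,
\]
for every divergence-free $\varphi\in C_0^\infty(\Om_T,\RR^n)$.
\end{definition}

The constants below depend on
\begin{align*}
\data=\bigl(&n,\Om,T,\nu,L,p(\cdot),q(\cdot),\|u\|_{L^\infty(0,T;L^2(\Om))},\\
&\|H(z,|Du|)\|_{L^1(\Om_T)},\|H^*(z,|F|)\|_{L^1(\Om_T)}\bigr).
\end{align*}
The symbols $\lesssim$ and $\approx$ indicate constants of this kind.

\begin{theorem}\label{main}
Assume \ref{H1}, \ref{H2} and \eqref{structure}, and let $p_-\ge\frac{3n+2}{n+2}$ if $\sigma=1$. There are $\ep_0=\ep_0(\data)>0$ and $c=c(\data)$ such that every weak solution to \eqref{eq} satisfies
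\[
\iint_{\Om\times I(\tau)}H(z,|Du|)^{1+\ep}\,dz\le\frac c\tau+c\iint_{\Om_T}H^*(z,|F|)^{1+\ep}\,dz
\]
for all $0<\ep\le\ep_0$ and $0<\tau<\min\{1,T/2\}$.
\end{theorem}

\begin{corollary}\label{cor}
If the right-hand side in Theorem~\ref{main} is finite, then
\[
|\na u|^{p(z)(1+\ep/2)}\in L^1(\Om\times I(\tau))\quad\text{and}\quad
u\in C^{\frac{\ep}{2+2\ep}}\bigl(\overline{I(\tau)};L^{2+2\ep}(\Om)\bigr).
\]
\end{corollary}

\subsection{Auxiliary lemmas}
Fix $\varkappa$ with $\sup q/p<\varkappa<\frac{n+2}n$, put $q_0=\varkappa\sup p$, and fix
\[
\max\Bigl\{\frac1{p_0},\frac1{q_0'},\frac n{n+1}\Bigr\}<\theta<1.
\]
A pair $(p_1,p_2)$ is \emph{admissible} on a set if $p_0\le p_1\le p(z)\le q(z)\le p_2=\varkappa p_1\le q_0$ there. By uniform continuity there are $R_1>0$ and a finite list of pairs such that one of them is admissible on any given set of diameter at most $R_1$. Only these pairs are used. By \ref{H1} and \ref{H2}, for every $A\ge1$,
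\begin{equation}\label{freeze}
H(z,s)\le c(A)H(z',s)\quad\text{if }s\ge A^{-1}\text{ and }d(z,z')\le As^{-\mu/(n+2)}.
\end{equation}

We use the following standard facts for $1<s<\infty$; see \cite{Gr} for the first two.
\begin{enumerate}[label=(\alph*)]
\item The maximal operator is bounded on $L^s$ and on $L^s(\ell^b)$, $1<b<\infty$.
\item If $\psi\in C_0^\infty(\RR)$ has mean zero and $\psi_j(t)=2^j\psi(2^jt)$, then the operator $v\mapsto(\sum_j|\psi_j*v|^2)^{1/2}$ is bounded on $L^s(\RR)$.
\item A divergence-free field $v$ with compact support satisfies $\na v=2\na\Delta^{-1}\dv Dv$. Thus $\na v$ is obtained from $Dv$ by a linear operator bounded on every $L^s$.
\item On a bounded Lipschitz domain, $\|v\|_b\le c\|v\|_{W^{1,s}}^{\vt}\|v\|_2^{1-\vt}$ with $\vt=s/b$, provided that $\frac{2n}{n+2}<s<b\le\frac{s(n+2)}n$. If $b<\frac{s(n+2)}n$, this also holds for some $\vt<s/b$.
\end{enumerate}

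For $k\ge1$ and $0\le\ep\le\frac12$ let $\Phi(a)=a\min\{a,k\}^\ep$. No constant will depend on $k$ or $\ep$. We have $\Phi(ba)\le\max\{b,b^2\}\Phi(a)$. For $\ep>0$ and $A\ge1$,
\begin{equation}\label{layer}
\begin{gathered}
\ep\int_0^k\La^{\ep-1}a1_{\{a>\La\}}\,d\La=\Phi(a),\qquad
\ep\int_0^k\La^{\ep-1}a1_{\{Aa>\La\}}\,d\La\le A\Phi(a),\\
\ep\int_0^k\La^{\ep-\theta}a^\theta1_{\{Aa>\La\}}\,d\La\le\frac{\ep A^2}{1-\theta}\Phi(a).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:interp}
If a sublinear operator $\mathcal N$ is bounded on $L^s$ and on $L^{2s}$, then $\int\Phi(|\mathcal Nv|^s)\le c\int\Phi(|v|^s)$.
\end{lemma}
\begin{proof}
We may assume $\ep>0$. Splitting $v$ at the height $\La^{1/s}$ gives
\[
\int_{\{|\mathcal Nv|^s>\La\}}|\mathcal Nv|^s\le c\int_{\{|v|^s>\La\}}|v|^s+\frac c\La\int_{\{|v|^s\le\La\}}|v|^{2s}.
\]
Multiply by $\ep\La^{\ep-1}$ and integrate over $(0,k)$.
\end{proof}

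Next we describe the local geometry. We may assume that $L$ bounds the Lipschitz constant of $\partial\Om$. Let
\[
Z=\{y=(y',y_n):|y'|<4,\ |y_n|<9L+4\}.
\]
A \emph{model domain} $U$ is either $Z$ or a set $\{y\in Z:y_n>\gamma(y')\}$, where $\gamma$ is $L$-Lipschitz and $\gamma(0)=0$. All model domains are star-shaped with respect to the unit ball centered at $(0,9L+2)$.

There are $\ka\ge2$ and $r_0\in(0,1/\ka)$ such that every ball $B_r(x_0)$ which meets $\Om$ and has $r\le r_0$ admits a \emph{chart}. This is a map $\Xi(y)=x_1+\rho Oy$, with $O$ orthogonal and $r\le\rho\le\ka r/2$, such that
\[
B_r(x_0)\subset\Xi(B_1),\qquad\Xi(Z)\subset B_{\ka r}(x_0),\qquad\Xi(Z)\cap\Om=\Xi(U)
\]
for a model domain $U$. Indeed, take $x_1=x_0$ if a fixed multiple of the ball lies in $\Om$, and a nearby boundary point otherwise.

If $U=Z$, let $\Pi$ be the orthogonal projection of $L^2(Z)$ onto the rigid fields. Otherwise let $\Pi=0$. Put
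\begin{align*}
X(U)&=\{w\in L^2(Z):\dv w=0\text{ in }Z,\ w=0\text{ in }Z\setminus U\},\\
Y(U)&=\{\varphi\in C_0^\infty(U):\dv\varphi=0,\ \Pi\varphi=0\},
\end{align*}
where complex values are allowed. If $U\ne Z$, then $Z\setminus U$ contains a fixed ball. Hence Korn's inequality on $Z$ gives, uniformly in $U$,
\begin{equation}\label{korn}
\|v-\Pi v\|_{W^{1,s}(Z)}\le c(s)\|Dv\|_{L^s(Z)}\quad\text{if }v=0\text{ in }Z\setminus U.
\end{equation}
Fix $\eta\in C_0^\infty(Z)$ with $0\le\eta\le1$ and $\eta=1$ in $B_1$. Fix also $0\le\xi\in C_0^\infty(B_1\cap\{y_n>L|y'|\})$ with integral one, and write $\xi_a(y)=a^{-n}\xi(y/a)$.

\begin{lemma}\label{lem:T}
There are a compact set $Z_0\subset Z$, a number $0<a_0<\operatorname{dist}(Z_0,\partial Z)$ and a real linear operator $\cK$, which depends on $U$ only through whether $U=Z$, with the following properties. For $1<s<\infty$,
\[
\|\cK w\|_{W^{1,s}(Z)}\le c(s)\|w\|_{L^s(Z)}.
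\]
The field $\cT w=\eta^2w-\cK w$ is supported in $Z_0$. If $w\in X(U)$ and $0<a\le a_0$, then $\Pi\cT w=0$ and $\xi_a*\cT w\in Y(U)$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be Bogovski\u{\i}'s integral operator with a fixed weight supported in the ball mentioned above, see \cite[Section III.3]{Ga}. It maps $L^s(Z)$ to $W_0^{1,s}(Z)$ and inverts the divergence on functions with mean zero. The support of $\mathcal Bv$ lies in the union of the segments joining the support of $v$ to that of the weight.

For $U\ne Z$ put $\cK w=\mathcal B(w\cdot\na\eta^2)$. If $w\in X(U)$, then $\cT w$ is divergence-free in $\RR^n$ and supported in $\overline U$. Convolution with $\xi_a$ moves its support into $U$.

For $U=Z$ let $R_i$ be the rotation fields $y_me_l-y_le_m$, $m<l$. Let $R_i^*$ be their products with a radial cutoff supported in $B_1$, normalized by $\int R_i^*\cdot R_{i'}=\delta_{ii'}$. These fields are divergence-free. Subtract $\sum_i(\int\cT w\cdot R_i)R_i^*$ from the field $\cT w$ just defined. The result is orthogonal to the rotations. It is orthogonal to the constants too, being divergence-free with compact support. Convolution preserves these properties.
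\end{proof}

We write $\cL w=D\cT w-\eta^2Dw$, so that $\|\cL w\|_s\le c(s)\|w\|_s$. Let $[w]$ be the norm of the functional $\varphi\mapsto\int_Zw\cdot\varphi$ on $Y(U)$, where $Y(U)$ carries the norm of $W^{n+1,2}(Z)$. It is a Hilbertian seminorm.

\begin{lemma}\label{lem:compact}
For every $\vt>0$ there is $c_\vt$, independent of $U$, such that
\[
\Bigl|\im\int_Zw\cdot\overline{\cT w}\,dy\Bigr|\le\vt\|w\|_2^2+c_\vt[w]^2\quad\text{for all }w\in X(U).
\]
\end{lemma}
\begin{proof}
Otherwise there are $w_i\in X(U_i)$ with $\|w_i\|_2=1$ and $[w_i]\to0$ for which the left-hand side exceeds $\vt$. Along a subsequence, either $U_i=Z$ for all $i$ or the graphs converge uniformly. Call the limit domain $U$. We may assume $w_i\rightharpoonup w\in X(U)$.

The left-hand side equals $|\im\int w_i\cdot\overline{\cK w_i}|$, and $\cK$ is compact on $L^2(Z)$. Hence $|\im\int w\cdot\overline{\cT w}|\ge\vt$. Every $\varphi\in Y(U)$ belongs to $Y(U_i)$ for large $i$, so $w$ is orthogonal to $Y(U)$. By Lemma~\ref{lem:T}, $\cT w$ lies in the $L^2$ closure of $Y(U)$. Thus $\int w\cdot\overline{\cT w}=0$, a contradiction.
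\end{proof}

\section{Reverse H\"older inequality}
Let $u$ be as in Theorem~\ref{main}, and put
\[
f=1+H^*(z,|F|),\qquad e=H(z,|Du|)+f,\qquad b=\sigma|u|^{2p_-'},\qquad\hat e=e+b.
\]
By \eqref{structure}, \ref{H1} and Young's inequality, for all $s\ge0$,
\begin{equation}\label{young}
(S+F):Du\ge\tfrac\nu2H(z,|Du|)-cf,\qquad(|G|+\sigma|u|^2)s\lesssim\hat e+H(z,s).
\end{equation}
Fix $0<\tau_1<\tau_2<\min\{1,T/2\}$, and write $\Delta=\tau_2-\tau_1$ and $I'=I(\tau_1+\Delta/2)$. From now on $u$, $G$, $f$, $e$ and $b$ are set equal to zero outside $\Om\times I(\tau_1)$. Integrals without a domain extend over the whole space.

Suppose that $p_1\le p(z)\le q(z)\le p_2$ and $H(z,\la)\approx\La$ on some set. Then on this set
\begin{equation}\label{normal}
\Bigl(\frac{|Du|}\la\Bigr)^{p_1}\lesssim1+\frac e\La,\qquad
\Bigl(\frac{\la(|G|+\sigma|u|^2)}\La\Bigr)^{p_2'}\lesssim1+\frac{\hat e}\La.
\end{equation}
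The first bound follows from \ref{H1}. For the second, take $s=\la(1+\hat e/\La)^{1/p_2}$ in \eqref{young}. In particular $|Du|^{p_-}\lesssim e$ and $|G|^{q_0'}\lesssim\hat e$ everywhere.

If $\sigma=1$, then $2p_-'\le p_-(n+2)/n$. Optimizing in $r$ in the inequality $|u|\lesssim rM_x|\na u|+r^{-n/2}\|u(t)\|_2$ gives $b\lesssim1+(M_x|\na u|)^{p_-}$. By (c) and Lemma~\ref{lem:interp},
\begin{equation}\label{conv}
\iint\Phi(\hat e)\lesssim1+\iint\Phi(e).
\end{equation}
The case $\ep=0$ shows that $\iint\hat e\lesssim1$.

Let $\chi\in C_0^\infty(-\frac12,\frac12)$ be even and non-negative with integral one. For kernels in time, a subscript $j$ denotes dilation as in (b). Put $\psi=\chi_1-\chi$ and $\Psi(t)=\int_{-\infty}^t\psi$. Both have compact support and mean zero. With convolutions in time, define
\[
u_j=\psi_j*u,\qquad G_j=\Psi_j*G.
\]
Telescoping gives, for every integer $J$,
\begin{equation}\label{repro}
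u=\chi_J*\chi_J*u+\sum_{j\ge J}(\chi_{j+1}+\chi_j)*u_j.
\end{equation}
Let $j_0$ be the least integer with $2^{-j_0}\le\Delta/4$. Since $\Psi_j'=2^j\psi_j$, the weak formulation yields
\begin{equation}\label{freq}
2^j\int_\Om u_j(t)\cdot\varphi\,dx=-\int_\Om G_j(t):D\varphi\,dx
\end{equation}
for $j\ge j_0$, $t\in I'$ and divergence-free $\varphi\in C_0^\infty(\Om)$. The inertial density is
\[
N=g+b,\qquad g=1_{I'}(t)\sum_{j\ge j_0}2^j|u_j|^2.
\]

For $\delta\in(0,1)$ we consider cylinders $Q=Q_r^\la(z_0)$, with $z_0\in\Om_T$ and $\La=H(z_0,\la)\ge1$, that satisfy the following conditions.
\begin{enumerate}[label=(s-\arabic*)]
\item\label{s1} $\fint_Q(e+\delta N)=\La$ and $\fint_{AQ}(e+\delta N)\le\La$ for all $A\ge1$.
\item\label{s2} $r\le r_0$, $\ka Q\subset\RR^n\times I'$ and $\diam(\ka Q)\le\min\{R_1,2^{-j_0/2}\}$.
\end{enumerate}
Such a cylinder is \emph{inertial} if $\fint_Q\delta N\ge\La/2$, and \emph{viscous} otherwise.

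We also need cylinders of a fixed shape. Let $\la_j=2^{j(n+2)/(2\mu)}$, and let $\ell_j$ be the largest power of two not exceeding $2^{-j/\mu}$. For $j\ge0$,
\begin{equation}\label{scales}
\ell_j^{-(n+2)/2}\approx\la_j,\qquad2^j\ell_j^2\approx\la_j^{p_0-2},\qquad2^j\ell_j^{-n}\approx\la_j^{p_0},\qquad\ell_j\le2^{-j/2}.
\end{equation}
The next lemma is our version of the decay estimate \cite[Lemma 3.1]{KS}. Its constants also depend on $A\ge1$. Let $s_0=\theta\min\{p_0,q_0'\}>1$.

\begin{lemma}\label{lem:decay}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $W\ge0$ and $\iint W\lesssim1$. If $Q=Q_r^\la(z_0)$ and $\fint_QW=\La=H(z_0,\la)\ge1$, then $\diam(AQ)\lesssim\la^{-\mu/(n+2)}$ and $H(z,\la)\approx\La$ in $AQ$.
\item Let $C=B_{A\ell_j}(x_0)\times(t_0-A2^{-j},t_0+A2^{-j})$ with $j\ge0$, and define $\la$ by $H(z_0,\la)=\La=1+(\fint_C\hat e^\theta)^{1/\theta}$. Then $H(z,\la)\approx\La$ in $C$, and
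\[
\Bigl(\fint_C|Du|^{s_0}\Bigr)^{1/s_0}\lesssim\la,\qquad\Bigl(\fint_C|G|^{s_0}\Bigr)^{1/s_0}\lesssim\frac\La\la.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $1\lesssim\la^{p_0}\lesssim\La$. In (i) we have $r^{n+2}\la^2\approx\La|Q|\lesssim1$. Thus $r\lesssim\la^{-2/(n+2)}$ and
\[
\la^2r^2/\La\lesssim\la^{2-p_0-4/(n+2)}=\la^{-2\mu/(n+2)}.
\]
Now apply \eqref{freeze}. In (ii), \eqref{scales} gives $\La\lesssim1+|C|^{-1}\lesssim\la_j^{p_0}$. Hence $\la\lesssim\la_j$ and $\diam C\lesssim2^{-j/2}\lesssim\la^{-\mu/(n+2)}$. Apply \eqref{freeze}, and then \eqref{normal} with the exponents $p_0$ and $q_0$.
\end{proof}

\subsection{The inertial case}
The aim of this subsection is a global bound for $N$ in terms of $e$. Fix $j_1\ge j_0$. Until the end of the subsection, all sums over $j$, including the one defining $g$, run from $j_0$ to $j_1$. The constants do not depend on $j_0$ or $j_1$.

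Let $\Om^*$ be a large ball and $\mathcal O=\Om^*\times(-c,T+c)$ a fixed cylinder containing all the neighborhoods of $\Om_T$ that occur below. With $B^j=B_{2\ell_j}(x)$ and all averages taken at time $t$, define
\begin{gather*}
\cE=1_{\mathcal O}+(M_xM_t\hat e^\theta)^{1/\theta},\qquad
h_1=\sum_j2^j\fint_{B^j}\Bigl|u_j-\fint_{B^j}u_j\Bigr|^2,\\
h_2=\sum_j\Bigl(\fint_{B^j}|G_j|\Bigr)\Bigl(\fint_{B^j}|Du_j|\Bigr),\qquad h=\cE+h_1+h_2.
\end{gather*}
In Lemma~\ref{lem:decay}(ii) we have $\La\lesssim\cE(z)$ for $z\in C\cap\mathcal O$.

\begin{lemma}\label{lem:h}
We have $\iint\Phi(h)\lesssim1+\iint\Phi(e)$.
\end{lemma}
\begin{proof}
The bound for $\cE$ follows from Lemma~\ref{lem:interp} with $s=1/\theta$ and from \eqref{conv}.

For $h_1$, let $s=\frac{2n}{n+2}$, $a_j=(M_x|\na u_j|^s)^{1/s}$ and $a=(\sum_ja_j^2)^{1/2}$. By the Sobolev--Poincar\'e inequality, the bound for $u$ in $L^\infty(0,T;L^2)$ and \eqref{scales},
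\[
h_1\lesssim\sum_j\la_j^{p_0-2}\min\{\la_j,a_j\}^2
\le\sum_{\la_j\le a}\la_j^{p_0}+a^{p_0-2}\sum_{\la_j>a}a_j^2\lesssim a^{p_0}.
\]
Since $s<p_0\le2$, facts (a), (b) and (c) show that $Du\mapsto a$ is given by a sublinear operator bounded on $L^{p_0}$ and on $L^{2p_0}$. Lemma~\ref{lem:interp} gives the bound for $h_1$.

For $h_2$ we prove a good-$\la$ inequality. A \emph{cell} of generation $j$ is the product of a dyadic cube of side $\ell_j$ and a dyadic interval of length $2^{-j}$. The cells form a nested grid. Let $a_C$ be the supremum over such a cell $C$ of the $j$th term of $h_2$, and put
\[
\bar h=\sum_Ca_C1_C\ge h_2,\qquad\bar h_C=\sum_{C'\subset C}a_{C'}1_{C'}.
\]
The function $\bar h$ is bounded and has bounded support. For a time interval $I$ we have $\sup_I|v|\le\fint_I(|v|+|I||v_t|)$. Therefore, at every point of a cell $C'$ of generation $i$,
\[
\sup_{C'}\fint_{B^i}|Du_i|\lesssim M_xM_t\bigl(|\psi_i*Du|+|(\psi')_i*Du|\bigr).
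\]
The same holds for $G_i$ with the kernels $\Psi$ and $\psi$.

The function $\bar h_C$ involves only the values of $Du$ and $G$ in a cylinder $C^*\supset C$ of the form in Lemma~\ref{lem:decay}(ii), with a fixed $A$. By the Cauchy--Schwarz inequality, $\bar h_C$ is bounded by a product of square functions of $Du1_{C^*}$ and $G1_{C^*}$. These are bounded on $L^{s_0}$ by (a) and (b). Lemma~\ref{lem:decay}(ii) now gives, for $C\subset\mathcal O$,
\begin{equation}\label{cell}
\Bigl(\fint_C\bar h_C^{s_0/2}\Bigr)^{2/s_0}\lesssim\Bigl(\fint_{C^*}|Du|^{s_0}\Bigr)^{1/s_0}\Bigl(\fint_{C^*}|G|^{s_0}\Bigr)^{1/s_0}\lesssim\inf_C\cE.
\end{equation}

For $\La>0$, the set $\{\bar h>\La\}$ is the disjoint union of the maximal cells $C$ with $\sum_{C'\supset C}a_{C'}>\La$. On such a cell $\bar h\le\La+\bar h_C$. By \eqref{cell} and Chebyshev's inequality, for $0<\vt<1$,
\[
|\{\bar h>2\La\}|\le c\vt^{s_0/2}|\{\bar h>\La\}|+|\{\cE>\vt\La\}|.
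\]
Integrate with respect to $d\Phi(\La)$ and use $\Phi(\bar h)\le4\Phi(\bar h/2)$. For small $\vt$ the first term is absorbed, and $\iint\Phi(\bar h)\lesssim\iint\Phi(\cE)$.
\end{proof}

Next we show that $g$ satisfies a reverse H\"older inequality on each time slice.

\begin{lemma}\label{lem:slice}
If $r_0$ is small enough in terms of the data, the following holds for almost every $t\in I'$. For every ball $B=B_r(x_0)$ meeting $\Om$ with $r\le r_0$,
\begin{equation}\label{rhg}
\fint_Bg\,dx\le\frac12\fint_{\ka B}g\,dx+c\Bigl(\fint_{\ka B}g^\theta\,dx\Bigr)^{1/\theta}+c\fint_{\ka B}h\,dx.
\end{equation}
Moreover,
\begin{equation}\label{globalg}
\int_\Om g\,dx\lesssim\int_{\Om^*}h\,dx.
\end{equation}
\end{lemma}
\begin{proof}
Take a chart for $B$ and put
\[
\tilde u_j(y)=\rho^{-1}O^Tu_j(\Xi y,t),\qquad\tilde G_j(y)=O^TG_j(\Xi y,t)O,\qquad w_j=\tilde u_j-\Pi\tilde u_j.
\]
Norms are taken over $Z$. We write
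\[
m_j=2^j\rho^2,\qquad\Gamma=\sum_jm_j\|\tilde u_j\|_2^2\lesssim\fint_{\ka B}g,\qquad\La=\fint_{\ka B}\cE\ge1.
\]
The bound for $u$ in $L^\infty(0,T;L^2)$ gives
\begin{equation}\label{top}
\|w_j\|_2\lesssim\la_*:=\rho^{-(n+2)/2}.
\end{equation}
We divide the indices $j$ into three groups.

First let $\ell_j>a_0\rho$. Then $m_j\lesssim\rho^{2-\mu}=\la_*^{p_0-2}$. Since $(M_t|Du|)^{p_0}\lesssim\cE$, inequality \eqref{korn} and the Sobolev embedding give $\|w_j\|_2\lesssim\La^{1/p_0}$. With \eqref{top} we obtain $\|w_j\|_2^2\lesssim\la_*^{2-p_0}\La$. So the sum of $m_j\|w_j\|_2^2$ over this group is at most $c\La$.

Now let $\ell_j\le a_0\rho$. Put $z_0=(x_0,t)$, let $\la$ be the largest number with $\la\le\la_*$ and $H(z_0,\la)\le\La$, and set $\La'=H(z_0,\la)$. For all these $j$, the sets $\ka B\times(t-2^{-j},t+2^{-j})$ lie in one set of diameter at most $c\rho^{\mu/2}\le c\la^{-\mu/(n+2)}$. On it $H(z,\la)\approx\La'$ by \eqref{freeze}, and for small $r_0$ there is an admissible pair $(p_1,p_2)$. We average \eqref{normal} in time and use Jensen's inequality, noting that $\theta\ge\max\{1/p_1,1/p_2'\}$. This gives
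\begin{equation}\label{sizes}
\|w_j\|_{W^{1,p_1}}\lesssim\la\Bigl(\frac\La{\La'}\Bigr)^{1/p_1},\qquad
\|\tilde G_j\|_{p_2'}\lesssim\frac{\La'}\la\Bigl(\frac\La{\La'}\Bigr)^{1/p_2'}.
\end{equation}
We also have $\|w_j\|_2\lesssim\la$. This follows from \eqref{sizes} if $\La'=\La$, and from \eqref{top} otherwise, since then $\la=\la_*$. The second group consists of those remaining $j$ for which $m_j\la^2\le\La$. The sum of $m_j\|w_j\|_2^2$ over it is again at most $c\La$.

In the third group $\ell_j\le a_0\rho$ and $m_j\la^2>\La$. We use $\xi_a*\cT w_j$, with $a=\ell_j/\rho$, as a test function in \eqref{freq}. Writing $\check\xi_a(y)=\xi_a(-y)$ and using $\Pi\cT w_j=0$, we obtain
\begin{equation}\label{test}
\begin{split}
m_j\int\eta^2|w_j|^2\lesssim{}&m_j\|w_j\|_2\bigl(\|\cK w_j\|_2+\|\check\xi_a*\tilde u_j-\tilde u_j\|_{L^2(Z_0)}\bigr)\\
&+\int\eta^2|\check\xi_a*\tilde G_j||Dw_j|+\|\tilde G_j\|_{p_2'}\|\cL w_j\|_{p_2}.
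\end{split}
\end{equation}
Two points at distance at most $\ell_j$ both lie in $B_{2\ell_j}(x)$ whenever $x$ is within $\ell_j$ of the first one. Hence Fubini's theorem gives
\[
\sum_jm_j\|\check\xi_a*\tilde u_j-\tilde u_j\|^2_{L^2(Z_0)}\lesssim\fint_{\ka B}h_1,\qquad
\sum_j\int\eta^2|\check\xi_a*\tilde G_j||Dw_j|\lesssim\fint_{\ka B}h_2,
\]
where the sums are over the third group. Let $\gamma=1-p_1/p_2>0$. By (d) and \eqref{sizes}, the last term of \eqref{test} is at most
\[
c\La\Bigl(\frac{\|w_j\|_2}\la\Bigr)^{\gamma}\le c\La\Bigl(\frac\Gamma\La\Bigr)^{\gamma/2}\Bigl(\frac\La{m_j\la^2}\Bigr)^{\gamma/2}.
\]
Its sum over the third group is at most $c\La^{1-\gamma/2}\Gamma^{\gamma/2}$.

Collecting the three groups and using Young's inequality, we find for every $\vt>0$ that
\begin{equation}\label{local}
\fint_Bg\le\vt\fint_{\ka B}g+c_\vt\sum_jm_j\bigl(\|\cK w_j\|_2^2+\|\Pi\tilde u_j\|_2^2\bigr)+c_\vt\fint_{\ka B}h.
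\end{equation}
Since $2\theta>\frac{2n}{n+1}$, we have $\|\cK w_j\|_2+\|\Pi\tilde u_j\|_2\lesssim\|\tilde u_j\|_{2\theta}$. By Minkowski's inequality, $\sum_jm_j\|\tilde u_j\|_{2\theta}^2\lesssim(\fint_{\ka B}g^\theta)^{1/\theta}$. This proves \eqref{rhg}.

To prove \eqref{globalg}, cover $\Om$ by finitely many balls of radius $r_0$ and add the inequalities \eqref{local} with a small $\vt$. We get
\[
\int_\Om g\lesssim\sum_j2^j\|\cK_*u_j(t)\|^2+\int_{\Om^*}h.
\]
Here $\cK_*$ is a fixed compact operator from $L^2_\sigma(\Om)$, the $L^2$ closure of the divergence-free test fields, into a Hilbert space. We approximate it in norm by an operator of finite rank whose coefficients are given by such test fields $\varphi_1,\dots,\varphi_m$. After absorbing the error,
\[
\int_\Om g\lesssim\sum_{i=1}^m\sum_j2^j\Bigl|\int_\Om u_j(t)\cdot\varphi_i\Bigr|^2+\int_{\Om^*}h.
\]
Let $P=\int_\Om M_t|G|\,dx\lesssim\int_\Om\cE\,dx$. By \eqref{freq} and the $L^2$ bound for $u$, the double sum is at most $c\sum_j2^j\min\{1,2^{-j}P\}^2\lesssim P$.
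\end{proof}

\begin{lemma}\label{lem:inertial}
There are $\ep_1>0$ and $c_1$, depending only on the data, such that for $0\le\ep\le\ep_1$ the full density satisfies
\[
\iint\Phi(N)\le c_1\Bigl(1+\iint\Phi(e)\Bigr).
\]
In particular, $\iint N\lesssim1$.
\end{lemma}
\begin{proof}
By \eqref{conv} and monotone convergence, it suffices to treat the finite sum $g$. The case $\ep=0$ follows from \eqref{globalg} and Lemma~\ref{lem:h}.

Let $\ep>0$, and fix $t$ and $\La>0$. Almost every $x$ with $g(x,t)>\La$ is the center of a largest ball $B$ with $\fint_Bg=\La$. Put $\ka_1=\ka+\diam(\Om^*)/r_0$. We use \eqref{rhg} if the radius of $B$ is at most $r_0$, and \eqref{globalg} otherwise. In both cases
\[
\La\lesssim\Bigl(\fint_{\ka_1B}g^\theta\Bigr)^{1/\theta}+\fint_{\ka_1B}h.
\]
Discarding the sets where $g$ or $h$ is small compared with $\La$, we obtain
\[
\int_{5\ka_1B}g\le\La|5\ka_1B|\lesssim\La^{1-\theta}\int_{\ka_1B\cap\{cg>\La\}}g^\theta+\int_{\ka_1B\cap\{ch>\La\}}h.
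\]
Vitali's covering lemma gives
\[
\int_{\{g>\La\}}g\lesssim\La^{1-\theta}\int_{\{cg>\La\}}g^\theta+\int_{\{ch>\La\}}h.
\]
By \eqref{layer}, $\int\Phi(g)\,dx\le c\ep\int\Phi(g)\,dx+c\int\Phi(h)\,dx$. The left-hand side is finite, so for small $\ep$ the first term on the right is absorbed. Integrate in $t$ and apply Lemma~\ref{lem:h}.
\end{proof}

\subsection{The viscous case}
In a viscous cylinder $\fint_Qe>\La/2$. The next lemma shows that $e$ then cannot be concentrated on a small set, unless $f$ is large.

\begin{lemma}\label{lem:viscous}
For each $\delta\in(0,1)$ there is $\beta=\beta(\data,\delta)\in(0,1)$ such that every viscous cylinder with \ref{s1} and \ref{s2} satisfies
\[
\Bigl(\fint_{\ka Q}e^\theta\Bigr)^{1/\theta}>\beta\La\qquad\text{or}\qquad\fint_{\ka Q}f>\beta\La.
\]
\end{lemma}
\begin{proof}
We assume that both inequalities fail, and show that $\fint_Qe\le\La/2$ if $\beta$ is small. In this proof $A\ge1$ denotes constants depending on the data and $\delta$.

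\emph{Step 1: scaling.} By Lemmas~\ref{lem:inertial} and~\ref{lem:decay}(i), $H(z,\la)\approx\La$ in $\ka Q$. Let $(p_1,p_2)$ be admissible there, and take a chart for $B_r(x_0)$. With $t_*=\la^2\rho^2/\La$, define on $Z\times(-4,4)$
\[
\tilde u(y,s)=\frac{O^Tu(\Xi y,t_0+t_*s)}{\la\rho},\qquad
\tilde G(y,s)=\frac\la\La O^TG(\Xi y,t_0+t_*s)O,
\]
and let $w=\tilde u-\Pi\tilde u$. For smooth $\varphi$ with compact support and $\varphi(\cdot,s)\in Y(U)$ we have
\begin{equation}\label{scaled}
\iint(-w\cdot\varphi_s+\tilde G:D\varphi)\,dy\,ds=0.
\end{equation}
The convective part of $\tilde G$ is $-V\otimes V$, where $V=\alpha_0\tilde u$ for a constant $\alpha_0\ge0$. By \ref{s1}, \eqref{normal} and \eqref{korn},
\begin{equation}\label{bounds}
\|w\|_{L^{p_1}(-4,4;W^{1,p_1}(Z))}\lesssim1,\qquad\|\tilde G\|_{p_2'}+\|V\|_{2p_2'}^2\le A.
\end{equation}

\emph{Step 2: time regularity.} Choose $J$ with $2^{-J}\le t_*<2^{1-J}$. Then $J\ge j_0$ by \ref{s2}. Put $t_j=2^{-j}/t_*$, and let $\zeta_0\in C_0^\infty(-3,3)$ equal one on $(-2,2)$. By \eqref{repro}, $\zeta_0w=w^0+\sum_{j\ge J}w^j$. The term $w^0$ is bounded in $W^{1,2}(\RR;L^2(Z))$ by \eqref{bounds}. By \ref{s1}, the other terms satisfy
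\[
\|w^j\|_2+t_j\|\partial_sw^j\|_2\le t_j^{1/2}b_j,\qquad\sum_{j\ge J}b_j^2\lesssim\frac1\La\fint_{\ka Q}g\le\frac1\delta.
\]
Let $\omega$ be the Fourier variable dual to $s$. On $\{2^i\le|\omega|<2^{i+1}\}$, the $L^2$ norm of $|\omega|^{1/2}\widehat{w^j}$ is at most $cb_j\min\{2^it_j,(2^it_j)^{-1}\}^{1/2}$. Young's inequality for sequences gives
\begin{equation}\label{half}
\|\zeta_0w\|_{H^{1/2}(\RR;L^2(Z))}\le A.
\end{equation}

From now on, space-time norms of $w$ are taken over $Z\times(-2,2)$. By \eqref{half}, $w$ is bounded in $L^m(-2,2;L^2(Z))$ for every finite $m$. Together with \eqref{bounds} and (d), this gives $\|w\|_m\le A$ for a fixed $m$ with $\max\{p_2,2\}<m<p_1(n+2)/n$.

On the other hand, \ref{H1} gives $|Du|/\la\lesssim(e/\La)^{1/p_0}+(e/\La)^{1/q_0}$ in $\ka Q$. Our assumption on $e^\theta$ and \eqref{korn} yield $\|w\|_{\theta p_0}\lesssim\beta^{1/q_0}$. By interpolation, for some $\gamma=\gamma(\data)>0$,
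\begin{equation}\label{small}
\|w\|_{p_2}+\|w\|_2\le A\beta^\gamma.
\end{equation}

\emph{Step 3: energy identity.} Let $\zeta\in C_0^\infty(-2,2)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $(-1,1)$, and put $v=\zeta w$. For large $j$ let $\varphi^j$ be the convolution of $\cT v$ with $\xi_{\ell_j/\rho}(y)\,t_j^{-1}\chi(s/t_j)$. By Lemma~\ref{lem:T} we may insert $\zeta\varphi^j$ in \eqref{scaled}:
\[
-\iint v\cdot\varphi^j_s+\iint\zeta\tilde G:D\varphi^j=\iint\zeta'w\cdot\varphi^j.
\]
By \eqref{half}, $\varphi^j\to\cT v$ in $H^{1/2}(\RR;L^2(Z))$. So the first and the last term converge.

In the middle term, $D\varphi^j$ is the mollification of $\eta^2\zeta Dw+\cL v$. The second part converges in $L^{p_2}$, and $\tilde G\in L^{p_2'}$. The first part converges almost everywhere along a subsequence. In the original variables it is at most $c\la^{-1}\fint_C|Du|$, where $C$ is a cylinder as in Lemma~\ref{lem:decay}(ii) centered at the point $z$ considered. That lemma and \eqref{young} give
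\[
|G(z)|\fint_C|Du|\lesssim\hat e(z)+H\Bigl(z,\fint_C|Du|\Bigr)\lesssim\cE(z).
\]
Since $\cE$ is integrable, dominated convergence applies. By Plancherel's theorem we arrive at
\begin{equation}\label{identity}
\begin{split}
\iint\zeta^2\eta^2\tilde G:Dw={}&\iint(\zeta'w\cdot\cT v-\zeta\tilde G:\cL v)\\
&+\int_\RR\omega\,\im\Bigl(\int_Z\hat v\cdot\overline{\cT\hat v}\,dy\Bigr)d\omega.
\end{split}
\end{equation}

\emph{Step 4: the right-hand side is small.} The first integral on the right is at most $A\beta^\gamma$ in absolute value, by \eqref{bounds} and \eqref{small}. By Lemma~\ref{lem:compact} and \eqref{half}, the second is at most
\[
\vt A+c_\vt\int_\RR|\omega|[\hat v]^2\,d\omega.
\]
Let $a=\min\{p_2',2\}>1$. By \eqref{scaled} and \eqref{bounds}, $v_s$ is bounded by $A$ in $L^a(\RR;Y(U)^*)$. The Hausdorff--Young inequality for functions with values in a Hilbert space gives $\|\omega[\hat v]\|_{L^{a'}(\RR)}\le A$. Since $\frac1a-\frac12<\frac1{2a}$, H\"older's inequality and interpolation give
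\[
\|[\hat v]\|_{L^a(\RR)}\lesssim\|v\|_{H^{1/(2a)}(\RR;L^2(Z))}\le A\|w\|_2^{1-1/a}.
\]
Consequently
\begin{equation}\label{Gsmall}
\Bigl|\iint\zeta^2\eta^2\tilde G:Dw\Bigr|\le\vt A+c_\vt A\beta^{\gamma(1-1/a)},
\end{equation}
where we take $c_\vt\ge1$.

\emph{Step 5: convection.} Let $\sigma=1$ and $R=\Pi V$, so that $V=\alpha_0w+R$. Then
\[
V\otimes V:Dw=V\cdot\na\bigl(\tfrac12w\cdot(V+R)\bigr)-w\cdot(V\cdot\na)R.
\]
For almost every time, $V\in L^{2p_-'}\cap W^{1,p_-}$ is divergence-free. Hence the first term may be integrated by parts against $\eta^2$. As $|R|+|\na R|\lesssim\|V(s)\|_{L^1(Z)}$, we obtain
\begin{equation}\label{Vsmall}
\Bigl|\iint\zeta^2\eta^2V\otimes V:Dw\Bigr|\lesssim\|V\|^2_{2p_2'}\|w\|_{p_2}\le A\beta^\gamma.
\end{equation}

The field $\tilde G+V\otimes V$ is the rescaled $S+F$, and $\zeta\eta=1$ on the preimage of $Q$. Thus \eqref{young}, \eqref{Gsmall}, \eqref{Vsmall} and our assumption on $f$ give
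\[
\frac1\La\fint_Qe\le\vt A+c_\vt A\beta^{\gamma(1-1/a)}+c\beta.
\]
Choosing first $\vt$ and then $\beta$ makes the right-hand side at most $\frac12$.
\end{proof}

\section{Proof of the main result}
We keep the notation of the previous section. We first construct cylinders satisfying \ref{s1} and \ref{s2}, then select a disjoint family of them, and finally integrate over the levels. Constants that depend on $\delta$ are denoted by $c_\delta$. All other constants are independent of $\delta$.

\subsection{Stopping time argument}
Let $W=e+\delta N$. Lemma~\ref{lem:inertial} gives $\iint W\lesssim1$. For $\La\ge1$ put
\[
E(\La)=\{z\in\Om\times I(\tau_2):e(z)>\La\}.
\]
Let $z\in E(\La)$ be a Lebesgue point of $W$ with respect to $d$, and define $\la_z$ by $H(z,\la_z)=\La$. The average of $W$ over $Q_r^{\la_z}(z)$ is continuous in $r$. It exceeds $\La$ for small $r$ and tends to zero as $r\to\infty$. Let $r_z$ be the largest radius at which it equals $\La$. Then $Q_z=Q_{r_z}^{\la_z}(z)$ satisfies \ref{s1}.

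By \ref{H1} we have $\la_z\gtrsim\La^{1/q_0}$, and Lemma~\ref{lem:decay}(i) gives
\begin{equation}\label{diam}
\diam(\ka Q_z)\lesssim\la_z^{-\mu/(n+2)}\lesssim\La^{-\mu/(q_0(n+2))}.
\end{equation}
Hence \ref{s2} holds whenever
\[
\La\ge\La_0:=c\Delta^{-q_0(n+2)/(2\mu)}
\]
with $c=c(\data)$ large. For such $\La$ we claim that
\begin{equation}\label{onecyl}
\begin{split}
\La|Q_z|\le{}&4\iint_{\ka Q_z\cap\{4\delta N>\La\}}\delta N
+c_\delta\La^{1-\theta}\iint_{\ka Q_z\cap\{c_\delta e>\La\}}e^\theta\\
&+c_\delta\iint_{\ka Q_z\cap\{c_\delta f>\La\}}f.
\end{split}
\end{equation}
If $Q_z$ is inertial, the first term on the right already bounds the left-hand side. If it is viscous, Lemma~\ref{lem:viscous} shows that the second or the third term does.

\subsection{Vitali type covering argument}
Suppose that $\ka Q_z$ and $\ka Q_{z'}$ meet and that $\la_z\le\la_{z'}$. By \eqref{diam}, $d(z,z')\lesssim\la_z^{-\mu/(n+2)}$. Then \eqref{freeze} gives
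\[
H(z',\la_z)\approx H(z,\la_z)=H(z',\la_{z'}),
\]
so $\la_z\approx\la_{z'}$ by \ref{H1}. The two cylinders therefore have comparable time scalings. Consequently there is $\ka_2=\ka_2(\data)$ such that any two intersecting cylinders $\ka Q_z$, $\ka Q_{z'}$ with $r_z\le2r_{z'}$ satisfy $Q_z\subset\ka_2Q_{z'}$.

The radii are bounded. We sort them into dyadic classes and, starting from the largest class, choose in each a maximal family of cylinders $\ka Q_z$ that are disjoint from one another and from those chosen before. This gives countably many disjoint cylinders $\ka Q_i$ such that the cylinders $\ka_2Q_i$ cover almost all of $E(\La)$. By \ref{s1}, $\iint_{\ka_2Q_i}e\le\ka_2^{n+2}\La|Q_i|$. Summing \eqref{onecyl} over $i$, we obtain for $\La\ge\La_0$ that
\begin{equation}\label{level}
\begin{split}
\iint_{E(\La)}e\le{}&c_0\iint_{\{4\delta N>\La\}}\delta N+c_\delta\La^{1-\theta}\iint_{\{c_\delta e>\La\}}e^\theta\\
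&+c_\delta\iint_{\{c_\delta f>\La\}}f.
\end{split}
\end{equation}
The constant $c_0=4\ka_2^{n+2}$ does not depend on $\delta$.

\subsection{Final proof of the gradient estimate}
\begin{proof}[Proof of Theorem~\ref{main}]
Let $0<\ep\le\ep_1$. For the original, untruncated function $e$ put
\[
\Theta(\tau)=\iint_{\Om\times I(\tau)}\Phi(e)\,dz\le k^\ep\iint_{\Om_T}e\,dz<\infty.
\]
We multiply \eqref{level} by $\ep\La^{\ep-1}$ and integrate over $(0,k)$. For $\La<\La_0$ we use instead the bound $\iint_{E(\La)}e\lesssim1$. By \eqref{layer}, the inequality $\Phi(\delta N)\le\delta\Phi(N)$ and Lemma~\ref{lem:inertial},
\[
\Theta(\tau_2)\le(4c_0c_1\delta+c_\delta\ep)\Theta(\tau_1)+c\La_0^\ep+c_\delta\iint_{\Om_T}f^{1+\ep}\,dz.
\]
Fix $\delta\in(0,1)$ with $4c_0c_1\delta\le\frac14$. Then choose $\ep_0\le\ep_1$ with $c_\delta\ep_0\le\frac14$ and $\ep_0q_0(n+2)\le2\mu$. For $\ep\le\ep_0$ and $\tau/2\le\tau_1<\tau_2\le\tau$ we get
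\[
\Theta(\tau_2)\le\frac12\Theta(\tau_1)+\frac c{\tau_2-\tau_1}+c\iint_{\Om_T}f^{1+\ep}\,dz.
\]
Iterating this along the sequence $\frac\tau2\bigl(1+(\frac34)^i\bigr)$, $i\ge0$, and using that $\Theta$ is bounded, we obtain
\[
\Theta(\tau)\le\frac c\tau+c\iint_{\Om_T}f^{1+\ep}\,dz.
\]
Monotone convergence as $k\to\infty$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Cover $\overline{\Om\times I(\tau)}$ by finitely many cylinders, compactly contained in $\RR^n\times(0,T)$, on each of which $(1+\ep/2)\sup p\le(1+\ep)\inf p$. On such a cylinder the zero extension of $u$ satisfies $Du\in L^{(1+\ep)\inf p}$. Korn's inequality on balls and the $L^2$ bound for $u$ give the first claim.

For the second, decrease $\ep_0$ so that $W^{1,p_0}(\Om)\subset L^{2+2\ep_0}(\Om)$. Take $\tau_1=\tau/4$ and $\tau_2=\tau/2$, and let $k\to\infty$ in Lemma~\ref{lem:inertial}. We obtain $g\in L^{1+\ep}$, and hence $\|u_j\|_{L^{2+2\ep}(\Om\times I')}\le C2^{-j/2}$ with $C$ independent of $j$. Now use \eqref{repro} with $J=j_0$. The first term is Lipschitz continuous in time with values in $L^{2+2\ep}(\Om)$. The $j$th term is bounded in $L^\infty(I(\tau);L^{2+2\ep}(\Om))$ by $C2^{-j\ep/(2+2\ep)}$, and its time derivative is bounded by $2^j$ times this quantity. Summation gives the stated H\"older continuity.
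\end{proof}

\end{document}
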